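\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\overline{\mathbb{H}}}
\newcommand{\down}{\mathscr{D}}
\newcommand{\haut}{\operatorname{ht}}
\newcommand{\nz}{\operatorname{nz}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{conjecture}{Conjecture}

\title{On the roots of polynomials attached to arbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

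\begin{document}

\maketitle

\begin{abstract}
  Every arbor defines a simple lattice polytope. Chapoton has
  conjectured that the Ehrhart polynomial of this polytope has all its
  roots in the interval $[-1,0)$. We show that the answer is governed
  by the depth of the tree. The conjecture is true in depth at most
  one, for arbitrary sizes of the vertices. The proof uses a shortest
  path for a flat metric on the half-plane. In depth two the
  conjecture is false, and the roots are dense in the whole complex
  plane. The roots of the $h$-polynomials of arbors are dense as
  well. An explicit counterexample is given in dimension $99$.
\end{abstract}

\section*{Introduction}

An \textit{arbor} is a rooted tree whose vertices are the blocks of a
partition of a finite set. Chapoton \cite{Cha} has associated with
each arbor $t$ a simple lattice polytope $Q_t$. Two polynomials count
lattice points in this setting. The first is the Ehrhart polynomial
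$E_t$ of $Q_t$. The second is the $h$-polynomial $h_t$, which sorts the
lattice points of $Q_t$ by their number of non-zero coordinates. This
article is about the position of their roots.

The starting point is the following statement. It was checked in
\cite{Cha} up to size $12$, and appears again as
\cite[Conjecture~1.2]{AC}.

\begin{conjecture}[Chapoton]
  For every arbor $t$, the roots of $E_t$ are real and belong to
  $[-1,0)$.
\end{conjecture}

We state our results first, and then turn to the ideas behind them and
to earlier work. Let us call \textit{depth} of an arbor the largest
number of edges between the root and another vertex.

Our first result is that the conjecture fails as badly as possible: no
disc in the plane is free of roots.

\begin{maintheorem}\label{thm:dense}
  The roots of the polynomials $E_t$, where $t$ runs over the arbors
  of depth two, are dense in $\CC$. So are the roots of the
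  polynomials $h_t$. Both statements also hold when $t$ runs over the
  arbors in which every vertex has one element.
\end{maintheorem}

In particular, $E_t$ can have roots with arbitrarily large positive
real part, and $h_t$ need not be real-rooted. Our second result is
that depth two is the exact threshold for the conjecture.

\begin{maintheorem}\label{thm:depth1}
  The conjecture holds for all arbors of depth at most one. More
  precisely, assume that $t$ consists of a root vertex with $r$
  elements and $k \geq 1$ leaves with $m_1,\ldots,m_k$ elements. Then
  \begin{equation*}
    E_t(u) = R_t(u) \prod_{i=1}^{k} \binom{(u+1)m_i}{m_i},
  \end{equation*}
  where $R_t$ has degree $r$ and has $r$ distinct roots in $(-1,0)$.
\end{maintheorem}

This covers the two families that are related in \cite{Cha} to the
halohedra, and the corollas that are related there to the Hochschild
polytopes.

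Section~\ref{sec:notation} contains a recursion that handles $E_t$ and
$h_t$ together. In Section~\ref{sec:two}, we prove
Theorem~\ref{thm:dense} and give an explicit counterexample. In
Section~\ref{sec:one}, we prove Theorem~\ref{thm:depth1}. These last
two sections are independent of each other.

\subsection*{Motivation}

Let us explain why the depth matters. A lattice point in a dilate of
$Q_t$ leaves some slack in the inequality of the root, called its
\textit{defect}. The vertices above a sub-tree only see the defect of
that sub-tree. When a vertex carries many copies of one sub-tree,
their total defect is concentrated near its mean. Counting lattice
points then amounts to computing the volume of a polytope of fixed
dimension, whose parameters are mean defects.

With two nested inequalities, this volume is a truncated binomial
expansion in the ratio of two mean defects. Such truncations have roots
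in almost every direction. It remains to make the ratio depend on the
dilation factor $u$. Leaves alone cannot do this, because their mean
defects are all proportional to $u$. A chain of two vertices is enough.

In depth one, each leaf contributes an explicit product of linear
factors. The remaining factor is the imaginary part of an integral
along a path in the upper half-plane. We show that this integral never
vanishes, because its modulus is the distance between two points for a
flat metric with convex boundary. The roots are then found by
following its argument.

\subsection*{Further remarks}

Several consequences of the conjecture are known to be true. The
coefficients of $E_t$ are positive \cite{Cha}. The stronger property
called \textit{magic positivity} says that $E_t$ is a nonnegative
combination of the polynomials $u^i(1+u)^{n-i}$, where $n$ is the
degree. It was proved by Athanasiadis, Xiao and Yan \cite{AXY} in depth
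one when every leaf has one element, and by Thawinrak \cite{Tha2} for
all arbors and even all preorders. It implies that the
$h^*$-polynomial of $Q_t$ is real-rooted and that the \textit{real}
roots of $E_t$ lie in $[-1,0)$. By Theorem~\ref{thm:dense}, these
positivity properties leave no root-free open set for the family as a
whole.

The polynomial $h_t$ is $\gamma$-positive \cite{Zho} and is the
$h$-polynomial of a simplicial polytope \cite{Tha1}. For general
preorders, Athanasiadis and Chapoton \cite{AC} have observed that the
Ehrhart polynomial can have non-real roots. Their conjecture that the
$h$-polynomial of a preorder is real-rooted was disproved by Patel, see
\cite{Zho}. His example has four maximal elements and is not an
arbor. We know of no earlier arbor for which $E_t$ or $h_t$ has a
non-real root.

The recursion of Section~\ref{sec:notation} is a rewriting of those in
\cite{Cha}, and a related form appears in \cite{Zho}. Repeating a small
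piece many times in order to obtain a dense set of roots is an idea
familiar from Sokal's work on chromatic polynomials \cite{Sok}. Roots
of truncated binomial expansions are studied in \cite{JN}, but we only
need Szeg\H{o}'s theorem on the exponential series \cite{Sze}. The
monotonicity in Lemma~\ref{lem:leaf} is akin to the starlikeness of
hypergeometric functions \cite{Kus}, and Lemma~\ref{lem:geodesic} uses
the classical geometry of Schwarz--Christoffel maps.

We do not settle the conjecture for all linear arbors or for all
unary-binary arbors. We also do not know whether $h_t$ is always
real-rooted in depth one.

\section{Notations and basic properties}\label{sec:notation}

Let $t$ be an arbor on a set $I$. Its \textit{size} is $n = |I|$. For a
vertex $v$, let $\down(v)$ be the union of $v$ and of all its
descendants. The polytope $Q_t \subset \RR^I$ is defined by the
inequalities $x_i \geq 0$ for $i \in I$ and
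\begin{equation*}
  \sum_{i \in \down(v)} x_i \leq |\down(v)|
\end{equation*}
for all vertices $v$. We write $\haut(x)$ for the sum of the
coordinates of $x$ and $\nz(x)$ for the number of non-zero
coordinates. For every integer $u \geq 1$,
\begin{equation*}
  E_t(u) = \# (u Q_t \cap \ZZ^I)
  \quad\text{and}\quad
  h_t(X) = \sum_{x \in Q_t \cap \ZZ^I} X^{\nz(x)}.
\end{equation*}

The \textit{defect} of a point $x$ of $u Q_t$ is $un - \haut(x)$. Let us
record it with one more variable $z$, by setting
\begin{equation*}
  F_t(z) = \sum_{x \in u Q_t \cap \ZZ^I} X^{\nz(x)} (1+z)^{un - \haut(x)}.
\end{equation*}
Let $D$ be the operator $f \mapsto (f(z) - f(0))/z$ on power series in
$z$.

\begin{proposition}\label{prop:rec}
  Assume that the root vertex of $t$ has $r$ elements and carries the
  sub-trees $t_1,\ldots,t_k$, with $k \geq 0$. Then
  \begin{equation}\label{eq:rec}
    F_t = (1 + X D)^r \Bigl[ (1+z)^{ur} \prod_{i=1}^{k} F_{t_i} \Bigr].
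  \end{equation}
\end{proposition}
\begin{proof}
  Choose a lattice point in each $u Q_{t_i}$, and let $d$ be the sum of
  their defects. To get a lattice point of $u Q_t$, one must choose $r$
  nonnegative integers with sum at most $d + ur$. What is left of this
  bound is the new defect. For every integer $N \geq 0$, one has
  \begin{equation*}
    (1 + X D) (1+z)^N = (1+z)^N + X \sum_{j=1}^{N} (1+z)^{N-j}.
  \end{equation*}
  So the operator $1 + XD$ accounts for the choice of one coordinate
  when $N$ units are available. Applying it $r$ times gives
  \eqref{eq:rec}.
\end{proof}

From now on, we use \eqref{eq:rec} to see $F_t$ as an element of
$\QQ[u,X][[z]]$. The constant term $F_t(0)$ is $E_t(u)$ when $X = 1$,
and it is $h_t(X)$ when $u = 1$. We will also use the normalized series
$S_t = F_t / F_t(0)$. The coefficient of $z$ in $S_t$ is the
\textit{mean defect} of $t$.

Since $D^r(z^j f) = D^{r-j} f$ for $0 \leq j \leq r$, the recursion at
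$X = 1$ becomes
\begin{equation}\label{eq:recE}
  F_t = D^r \Bigl[ (1+z)^{(u+1)r} \prod_{i=1}^{k} F_{t_i} \Bigr].
\end{equation}
For instance, the arbor with a single vertex of $m$ elements gives
\begin{equation}\label{eq:single}
  \sum_{j \geq 0} \binom{(u+1)m}{m+j} z^j
  = \binom{(u+1)m}{m} \sum_{j \geq 0} \frac{(-um)_j}{(m+1)_j} (-z)^j,
\end{equation}
where $(y)_j = y(y+1)\cdots(y+j-1)$. Its Ehrhart polynomial has the
roots $-j/m$ for $1 \leq j \leq m$, so the conjecture holds in depth
zero.

\smallskip

Two small arbors will serve as building blocks. Let $\ta$ be the arbor
of size $1$. Let $\tb$ be the arbor of size $2$ with two vertices. We
denote their mean defects by $\alpha$ and $\beta$.

\begin{lemma}\label{lem:ratio}
  The ratio $\beta/\alpha$ is a non-constant rational function of $u$
  when $X = 1$, and a non-constant rational function of $X$ when
  $u = 1$.
\end{lemma}
\begin{proof}
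  For $X = 1$, formula \eqref{eq:recE} gives
  $F_\ta = D[(1+z)^{u+1}]$ and
  $F_\tb = D^2[(1+z)^{2u+2} - (1+z)^{u+1}]$. Hence $E_\ta = u+1$,
  $E_\tb = (u+1)(3u+2)/2$ and
  \begin{align}
    S_\ta &= 1 + \frac{u}{2} z + \frac{u(u-1)}{6} z^2
            + \frac{u(u-1)(u-2)}{24} z^3 + \cdots, \label{eq:Sa}\\
    S_\tb &= 1 + \frac{u(7u+5)}{3(3u+2)} z
            + \frac{u(5u^2+u-2)}{4(3u+2)} z^2 + \cdots. \label{eq:Sb}
  \end{align}
  For $u = 1$, one finds $F_\ta = 1 + X + z$ and
  $F_\tb = 1 + 3X + X^2 + 2(1+X) z + z^2$. The two ratios are therefore
  \begin{equation*}
    \frac{2(7u+5)}{3(3u+2)} \quad\text{and}\quad \frac{2(1+X)^2}{1+3X+X^2}.
    \qedhere
  \end{equation*}
\end{proof}

\section{Arbors of depth two}\label{sec:two}

For positive integers $r,s,k,\ell$, let $t_{r,s}(k,\ell)$ be the
following arbor of depth two. Its root vertex has $s$ elements. It
carries $\ell$ copies of $\tb$ and one more child, which has $r$
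elements and carries $k$ copies of $\ta$. Here is $t_{r,s}(3,2)$, where
the labels are the cardinalities of the vertices:
\begin{center}
\begin{tikzpicture}[scale=0.95]
  \tikzstyle{every node}=[draw,shape=circle,minimum size=6mm,inner sep=1pt]
  \node[fill=black!12,thick] (s) at (0,2) {$s$};
  \node (r) at (-1.5,1) {$r$};
  \node (a1) at (-2.5,0) {$1$};
  \node (a2) at (-1.5,0) {$1$};
  \node (a3) at (-0.5,0) {$1$};
  \node (b1) at (0.8,1) {$1$};
  \node (c1) at (0.8,0) {$1$};
  \node (b2) at (2,1) {$1$};
  \node (c2) at (2,0) {$1$};
  \draw (s) -- (r) (r) -- (a1) (r) -- (a2) (r) -- (a3);
  \draw (s) -- (b1) (b1) -- (c1) (s) -- (b2) (b2) -- (c2);
\end{tikzpicture}
\end{center}
Let $t'_{r,s}(k,\ell)$ be the variant in which the vertices of
cardinalities $s$ and $r$ are replaced by chains of $s$ and $r$
one-element vertices. The sub-trees are then attached to the lowest
vertex of each chain.

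We treat $E_t$ and $h_t$ at the same time. Let $\theta$ be a complex
variable. Throughout this section, $(u,X)$ stands either for
$(\theta,1)$ or for $(1,\theta)$, and we write $f_t(\theta) = F_t(0)$.
Thus $f_t$ is $E_t$ in the first case and $h_t$ in the second. Let
$\Omega \subset \CC$ be the set where $X$, $f_\ta$, $f_\tb$, $\alpha$
and $\beta$ are finite and non-zero. Its complement is finite.

\subsection{Limit formula}

For $n > s \geq 1$, consider the truncated binomial expansion
\begin{equation*}
  T_{n,s}(y) = \sum_{j=0}^{s} \binom{n}{j} y^j.
\end{equation*}

\begin{proposition}\label{prop:limit}
  Fix positive integers $r,s,k,\ell$. Let $t_N$ be either
  $t_{r,s}(kN,\ell N)$ or $t'_{r,s}(kN,\ell N)$. Then
  \begin{equation}\label{eq:limit}
    \lim_{N \to \infty} \frac{f_{t_N}}{N^{r+s} f_\ta^{kN} f_\tb^{\ell N}}
    = \frac{(k \alpha X)^{r+s}}{(r+s)!}\,
      T_{r+s,s}\Bigl(\frac{\ell \beta}{k \alpha}\Bigr),
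  \end{equation}
  uniformly on compact subsets of $\Omega$.
\end{proposition}
\begin{proof}
  Let us first take $t_N = t_{r,s}(kN,\ell N)$. By
  Proposition~\ref{prop:rec}, the quotient
  $f_{t_N} / (f_\ta^{kN} f_\tb^{\ell N})$ is the constant term of
  \begin{equation*}
    (1+XD)^s \Bigl[ (1+z)^{us} \, S_\tb^{\ell N} \,
      (1+XD)^r \bigl[ (1+z)^{ur} S_\ta^{kN} \bigr] \Bigr].
  \end{equation*}
  Put $z = \zeta/N$, so that $D = N D_\zeta$, where $D_\zeta$ is the
  same operator in the variable $\zeta$. We use the convergence of
  power series in $\zeta$ coefficient by coefficient, uniformly for
  $\theta$ in a compact subset of $\Omega$. Products and $D_\zeta$ are
  continuous for this convergence.

  One has $N \log S_\ta(\zeta/N) \to \alpha \zeta$, and similarly for
  $\tb$. Therefore
  \begin{equation*}
    S_\ta^{kN} \to e^{k \alpha \zeta}, \qquad
    S_\tb^{\ell N} \to e^{\ell \beta \zeta}, \qquad
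    (1+z)^u \to 1.
  \end{equation*}
  Moreover $N^{-1}(1 + XD) = N^{-1} + X D_\zeta$. The limit in
  \eqref{eq:limit} is thus the constant term of
  $X^{r+s} D_\zeta^s [ e^{\ell \beta \zeta} D_\zeta^r e^{k \alpha \zeta} ]$,
  namely
  \begin{equation*}
    X^{r+s} \sum_{j=0}^{s} \frac{(\ell \beta)^j}{j!}
    \frac{(k \alpha)^{r+s-j}}{(r+s-j)!}.
  \end{equation*}
  This is the right-hand side of \eqref{eq:limit}.

  For the variant $t'$, the operators $1 + XD$ alternate with
  multiplications by $(1+z)^u$. These factors tend to $1$, so the limit
  is the same.
\end{proof}

\subsection{Density of roots}

Let $e_s(y) = \sum_{j=0}^{s} y^j/j!$. Szeg\H{o}'s theorem \cite{Sze}
says that every point of the curve
\begin{equation*}
  \Gamma = \{ y \in \CC : |y e^{1-y}| = 1, \ |y| \leq 1 \}
\end{equation*}
is a limit of roots of the polynomials $e_s(sy)$ as $s \to \infty$.

\begin{lemma}\label{lem:rays}
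  The positive rational multiples of the roots of the polynomials
  $T_{n,s}$, for $n > s \geq 1$, form a dense subset of $\CC$.
\end{lemma}
\begin{proof}
  Let $Y$ be the closure of this set. It is stable under multiplication
  by positive real numbers. For fixed $s$, the polynomials
  $T_{n,s}(sy/n)$ tend to $e_s(sy)$ as $n \to \infty$. By Hurwitz's
  theorem, $Y$ contains the roots of $e_s(sy)$. Hence it contains
  $\Gamma$.

  The function $|y e^{1-y}|$ vanishes at $0$ and is at least $1$ on the
  unit circle. So $\Gamma$ meets every open half-line issued from $0$,
  and $Y = \CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
  Let $U$ be an open disc contained in $\Omega$. By
  Lemma~\ref{lem:ratio}, the image of $U$ under $\beta/\alpha$ is
  open. By Lemma~\ref{lem:rays}, it contains a number $k y_0/\ell$,
  where $k$ and $\ell$ are positive integers and $y_0$ is a root of
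  some $T_{r+s,s}$ with $r,s \geq 1$.

  For these parameters, the right-hand side of \eqref{eq:limit}
  vanishes at some point of $U$. It does not vanish identically, since
  $\beta/\alpha$ is not constant. By Hurwitz's theorem, $f_{t_N}$ has a
  root in $U$ for all large $N$. This applies to the arbors
  $t_{r,s}(kN,\ell N)$, which have depth two, and to the arbors
  $t'_{r,s}(kN,\ell N)$, whose vertices have one element.
\end{proof}

\subsection{An explicit counterexample}

The polynomial $T_{3,2} = 1 + 3y + 3y^2$ already has non-real roots.
One can therefore look for a counterexample with $r = 1$ and $s = 2$.

\begin{proposition}\label{prop:example}
  The arbor $t = t_{1,2}(72,12)$, of size $99$, has Ehrhart polynomial
  \begin{equation*}
    E_t = \frac{(u+1)^{84} (3u+2)^{10}}{6 \cdot 2^{12}} \, W(u),
  \end{equation*}
  where
  \begin{equation*}
    W = 1013675 u^5 + 1520842 u^4 + 666239 u^3 + 72110 u^2 + 2468 u + 24.
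  \end{equation*}
  The polynomial $W$ has a non-real root.
\end{proposition}
\begin{proof}
  The formula is computed in Appendix~\ref{app:example}. If all the
  roots $\rho$ of $W$ were real, then
  $(W'^2 - W W'')/W^2 = \sum_\rho (u-\rho)^{-2}$ would be positive at
  every real point where $W \neq 0$. But at $u = -17/25$, one has
  \begin{equation*}
    W < -2, \qquad |W'| < 520, \qquad W'' < -500000,
  \end{equation*}
  so that $W'^2 < W W''$.
\end{proof}

The non-real roots are close to $-0.681 \pm 0.003\, i$. We have not
tried to find the smallest counterexample.

\section{Arbors of depth one}\label{sec:one}

In this section $X = 1$, and $t$ is an arbor as in
Theorem~\ref{thm:depth1}. We use the variables
\begin{equation*}
  p = -u, \qquad q = 1 - p, \qquad w = -1/z.
\end{equation*}
By \eqref{eq:single}, the normalized series of a leaf with $m$ elements
is
\begin{equation*}
  G_m(w) = \sum_{j \geq 0} \frac{(pm)_j}{(m+1)_j} \, w^{-j}.
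\end{equation*}
Let us introduce an additional parameter $\lambda$, and set
\begin{equation}\label{eq:R}
  R(p,\lambda) = (-1)^r \, [w^{-r}] \, (1 - 1/w)^{qr} \prod_{i=1}^{k} G_{m_i}(w)^\lambda.
\end{equation}
This is a polynomial in $p$ and $\lambda$. By \eqref{eq:recE}, the
factorization in Theorem~\ref{thm:depth1} holds with
$R_t(u) = R(-u,1)$. In $(1-1/w)^{qr}$ and in $G_m$, the coefficient of
$w^{-j}$ has degree at most $j$ in $p$. So $R(p,1)$ has degree at most
$r$, and we must find $r$ roots in $(0,1)$.

\begin{lemma}\label{lem:ends}
  One has $R(0,\lambda) = 1$ for all $\lambda$, and
  $(-1)^r R(1,\lambda) > 0$ for all $\lambda > 0$.
\end{lemma}
\begin{proof}
  For $p = 0$, one has $G_m = 1$ and $q = 1$, which gives the first
  claim.

  For $p = 1$, one has $q = 0$ and the coefficients of $G_m$ are
  $m/(m+j)$. They form a positive log-convex sequence starting with
  $1$. By Kaluza's theorem \cite{Kal}, the inverse of a series with
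  such coefficients has the form $1 - \sum_{j \geq 1} b_j w^{-j}$ with
  all $b_j \geq 0$. Here $b_1 = m/(m+1) > 0$. So all the coefficients of
  $G_m^\lambda = (1 - \sum_j b_j w^{-j})^{-\lambda}$ are positive when
  $\lambda > 0$. As $k \geq 1$, this gives the second claim.
\end{proof}

\subsection{A non-vanishing lemma}

Let $\HH$ be the open upper half-plane and let $\bH = \HH \cup \RR$.

\begin{lemma}\label{lem:geodesic}
  Let $\Phi$ be a holomorphic function without zeros on a
  neighbourhood of $\bH \setminus \{0,1\}$. Assume that
  \begin{itemize}
  \item[(a)] $\im(\Phi'/\Phi) \geq 0$ on $\RR \setminus \{0,1\}$,
  \item[(b)] for some $\varepsilon > 0$ and for $c = 0, 1$, one has
    $\Phi(w) = O(|w-c|^{\varepsilon-1})$ as $w \to c$ in $\bH$,
  \item[(c)] $|\Phi|$ is bounded below by a positive constant near
    infinity in $\bH$.
  \end{itemize}
  Then the integral $\int_0^1 \Phi(w)\, dw$, taken along a path in
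  $\HH$, is not zero.
\end{lemma}
\begin{proof}
  For $w,w' \in \bH$, let $d(w,w')$ be the infimum of the lengths
  $\int |\Phi|\, |dw|$ of the piecewise smooth paths from $w$ to $w'$ in
  $\bH$. By (b) and by integration along segments, $d$ is finite and
  $d(w,w') \to 0$ as $w' \to w$. Conversely, a path leaving a small disc
  centered at $w$ has to cross an annulus on which $|\Phi|$ is bounded
  below. So $d$ is a length metric that induces the usual topology. By
  (c), its closed balls are compact.

  By the Hopf--Rinow theorem \cite[Proposition~I.3.7]{BH}, any two
  points of a complete and locally compact length space are joined by a
  shortest path. Let $L = d(0,1) > 0$. We get a path
  $\gamma \colon [0,L] \to \bH$ from $0$ to $1$ such that
  \begin{equation*}
    d(\gamma(\tau),\gamma(\tau')) = |\tau - \tau'|
  \end{equation*}
  for all $\tau, \tau'$. In particular, $\gamma(\tau) \notin \{0,1\}$
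  for $0 < \tau < L$.

  Let $\Psi$ be a primitive of $\Phi$ on $\HH$. By (b), it extends
  continuously to $\bH$, and $|\Psi(w) - \Psi(w')| \leq d(w,w')$.

  We claim that every point $w_0 \in \bH \setminus \{0,1\}$ has a
  neighbourhood $V$ in $\bH$ that $\Psi$ maps bijectively onto a convex
  set. Since $\Phi(w_0) \neq 0$, the map $\Psi$ is biholomorphic near
  $w_0$. This proves the claim when $w_0 \in \HH$. Let now $w_0$ be
  real. After a rotation of the target, we may assume that
  $\Phi(w_0) > 0$. Near $w_0$, the image of the real axis is then the
  graph of a function, with slope $\tan \arg \Phi$. This slope is
  non-decreasing by (a), so the function is convex. The image of $\HH$
  is locally the region above the graph. Its closure meets a small disc
  centered at $\Psi(w_0)$ in a convex set, and the claim follows.

  For $w,w' \in V$, the preimage of the segment from $\Psi(w)$ to
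  $\Psi(w')$ is a path in $V$ of length $|\Psi(w) - \Psi(w')|$. Hence
  $d(w,w') = |\Psi(w) - \Psi(w')|$ on $V$. It follows that
  $\Psi \circ \gamma$ is locally an isometric embedding of $(0,L)$ in
  the Euclidean plane. It is therefore locally affine with unit speed,
  hence affine with unit speed on the whole interval. By continuity,
  $|\Psi(1) - \Psi(0)| = L > 0$.
\end{proof}

\subsection{Series of the leaves}

Assume now that $0 < p \leq 1$. The numbers $(pm)_j/(m+1)_j$ are the
moments of the probability density $\varrho$ on $(0,1)$ that is
proportional to $x^{pm-1}(1-x)^{qm}$. So $G_m$ extends to
$\CC \setminus [0,1]$ by the formula
\begin{equation}\label{eq:beta}
  G_m(w) = \int_0^1 \frac{w}{w-x} \, \varrho(x) \, dx.
\end{equation}
Values on $(0,1)$ will always be limits from $\HH$.

\begin{lemma}\label{lem:leaf}
  The restriction of $G_m$ to $\HH$ extends holomorphically across
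  $\RR \setminus \{0,1\}$ and has the following properties.
  \begin{itemize}
  \item[(i)] One has $\im G_m < 0$ on $\HH \cup (0,1)$, and $G_m > 0$ on
    $\RR \setminus [0,1]$.
  \item[(ii)] One has $\im(G_m'/G_m) \geq 0$ on $\RR \setminus \{0,1\}$.
  \item[(iii)] For $w \in \bH \setminus \{0,1\}$ with $|w| \leq 2$, one
    has $|G_m(w)| \leq C \bigl(1 + \bigl|\log|w-1|\bigr|\bigr)$, where
    $C$ depends only on $m$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The coefficients $c_j$ of $G_m$ satisfy
  $(m+j) c_j = (pm+j-1) c_{j-1}$. This is equivalent to
  \begin{equation}\label{eq:ode}
    G_m' = m \, \frac{w-p}{w(w-1)} \, G_m - \frac{m}{w-1}.
  \end{equation}
  This linear differential equation has no finite singular point other
  than $0$ and $1$, which gives the holomorphic extension.

  Property (i) is clear from \eqref{eq:beta} outside $(0,1)$. On
  $(0,1)$, the Stieltjes inversion formula gives
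  $\im G_m(w) = -\pi w \varrho(w) < 0$.

  On $\RR \setminus [0,1]$, the quotient $G_m'/G_m$ is real. On $(0,1)$,
  equation \eqref{eq:ode} and (i) give
  \begin{equation*}
    \im \frac{G_m'}{G_m} = \frac{m}{1-w} \, \im \frac{1}{G_m} > 0.
  \end{equation*}
  This proves (ii).

  Let $\phi(w) = w^p (w-1)^q$ on $\bH \setminus \{0,1\}$. By
  \eqref{eq:ode}, the derivative of $G_m \phi^{-m}$ is
  $-m \phi^{-m}/(w-1)$. Since $G_m \phi^{-m}$ tends to $0$ at infinity,
  integration along a vertical half-line gives
  \begin{equation*}
    |G_m(w)| \leq m \int_0^\infty
    \Bigl| \frac{\phi(w)}{\phi(w+iy)} \Bigr|^m \frac{dy}{|w-1+iy|}.
  \end{equation*}
  For $w \in \bH$, one has $|w+iy|^2 \geq |w|^2 + y^2$, and the same
  holds for $w-1$. Hence $|\phi(w+iy)| \geq \max(|\phi(w)|,y)$.
  Moreover $|\phi(w)| \leq 3$ when $|w| \leq 2$. Cutting the integral at
  $y = 1$, we get
  \begin{equation*}
    |G_m(w)| \leq m \int_0^1 \frac{dy}{\sqrt{|w-1|^2 + y^2}} + 3^m,
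  \end{equation*}
  which implies (iii).
\end{proof}

\subsection{Counting the roots}

For $0 < p \leq 1$ and $0 \leq \lambda \leq 1$, let us define
\begin{equation*}
  \Phi(w) = w^{pr-1} (w-1)^{qr} \prod_{i=1}^{k} G_{m_i}(w)^\lambda
\end{equation*}
on $\HH$, with the principal branch of each power. This makes sense by
Lemma~\ref{lem:leaf}~(i). Let $J(p,\lambda)$ be the complex conjugate of
$(-1)^r \int_0^1 \Phi(w)\, dw$, where the path is the half-circle in
$\HH$ with diameter $[0,1]$.

\begin{proposition}\label{prop:J}
  The function $J$ is continuous and has no zero on
  $(0,1] \times [0,1]$. It satisfies
  \begin{equation*}
    \im J(p,\lambda) = \pi R(p,\lambda)
    \quad\text{and}\quad
    J(p,0) = e^{i \pi p r} \int_0^1 x^{pr-1} (1-x)^{qr} \, dx.
  \end{equation*}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:leaf}~(iii), the function $\Phi$ is $O(|w|^{pr-1})$
  near $0$ and $O(|\log|w-1||^{k})$ near $1$, uniformly in $p$ and
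  $\lambda$. For fixed $w \in \HH$, it depends continuously on
  $(p,\lambda)$ by \eqref{eq:beta}. So $J$ is continuous, by dominated
  convergence.

  Let us apply Lemma~\ref{lem:geodesic}. By Lemma~\ref{lem:leaf}, the
  function $\Phi$ extends holomorphically and without zeros across
  $\RR \setminus \{0,1\}$. The logarithmic derivative of
  $w^{pr-1}(w-1)^{qr}$ is real on the real axis, so (a) follows from
  Lemma~\ref{lem:leaf}~(ii). We have just seen (b). Condition (c) holds
  because $\Phi \sim w^{r-1}$ at infinity and $r \geq 1$. Therefore
  $J \neq 0$.

  On $\HH$, the function $\Phi$ coincides with
  $w^{r-1} (1-1/w)^{qr} \prod_i G_{m_i}^\lambda$. This last function is
  holomorphic on $\CC \setminus [0,1]$ and commutes with complex
  conjugation. By \eqref{eq:R}, the coefficient of $w^{-1}$ in its
  expansion at infinity is $(-1)^r R$. Let us compute this coefficient
  by Cauchy's formula, and shrink the contour to the circle with
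  diameter $[0,1]$. This is allowed by the bounds near $0$ and $1$,
  which also hold in the lower half-plane by symmetry. Writing
  $A = \int_0^1 \Phi\, dw$, we find
  \begin{equation*}
    (-1)^r R = \frac{\overline{A} - A}{2 \pi i} = \frac{1}{\pi} \im \overline{A}.
  \end{equation*}
  Hence $\im J = \pi R$.

  For $\lambda = 0$, one can move the path to the segment $(0,1)$, where
  $\Phi(x) = e^{i \pi q r} x^{pr-1} (1-x)^{qr}$. The last formula
  follows from $(-1)^r e^{-i \pi q r} = e^{i \pi p r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth1}]
  The rectangle $(0,1] \times [0,1]$ is simply connected. By
  Proposition~\ref{prop:J}, the function $J$ has a continuous argument
  $\Theta(p,\lambda)$ on this rectangle, with
  \begin{equation*}
    \Theta(p,0) = \pi p r
    \quad\text{and}\quad
    \pi R = |J| \sin \Theta.
  \end{equation*}
  Let us follow $\Theta$ along two segments where $p$ is constant.

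  Since $R(0,\lambda) = 1$, one can choose $p_0 \in (0,1/r)$ such that
  $R(p_0,\lambda) > 0$ for all $\lambda \in [0,1]$. Then
  $\Theta(p_0,\lambda)$ starts in $(0,\pi)$ at $\lambda = 0$ and never
  meets $\pi \ZZ$. Hence
  \begin{equation*}
    0 < \Theta(p_0,1) < \pi.
  \end{equation*}

  For $p = 1$, one starts from $\Theta(1,0) = r \pi$. By
  Lemma~\ref{lem:ends}, $\sin \Theta(1,\lambda)$ is non-zero and has the
  sign of $(-1)^r$ for all $\lambda \in (0,1]$. By continuity,
  $\Theta(1,\lambda)$ stays for $\lambda > 0$ in the interval adjacent
  to $r\pi$ on which the sine has this sign. Hence
  \begin{equation*}
    r \pi < \Theta(1,1) < (r+1) \pi.
  \end{equation*}

  The function $p \mapsto \Theta(p,1)$ therefore takes each of the
  values $\pi, 2\pi, \ldots, r\pi$ on $(p_0,1)$. This gives $r$ distinct
  roots of $R(p,1)$ in $(0,1)$. As this polynomial is non-zero and has
  degree at most $r$, it has degree $r$ and no other root.

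  The remaining roots of $E_t$ are the numbers $-j/m_i$ for
  $1 \leq j \leq m_i$, and they belong to $[-1,0)$. The case of depth
  zero was treated after \eqref{eq:single}.
\end{proof}

\appendix

\section{Computations for the counterexample}\label{app:example}

This appendix gives the formula of Proposition~\ref{prop:example}. We
work at $X = 1$, with $t = t_{1,2}(72,12)$. From \eqref{eq:Sa}, one gets
\begin{equation*}
  (1+z)^{u+1} S_\ta^{72} = 1 + A_1 z + A_2 z^2 + A_3 z^3 + \cdots,
\end{equation*}
where
\begin{equation*}
  A_1 = 37u + 1, \qquad
  A_2 = \frac{u(1375u+49)}{2}, \qquad
  A_3 = \frac{37u(1387u^2+36u-1)}{6}.
\end{equation*}
From \eqref{eq:Sb}, one gets
\begin{equation*}
  (1+z)^{2u+2} S_\tb^{12} = 1 + B_1 z + B_2 z^2 + \cdots,
\end{equation*}
where
\begin{equation*}
  B_1 = \frac{34u^2+30u+4}{3u+2}, \qquad
  B_2 = \frac{1771u^4+3010u^3+1609u^2+276u+12}{3(3u+2)^2}.
\end{equation*}
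Two applications of \eqref{eq:recE} give
\begin{equation*}
  E_t = E_\ta^{72} \, E_\tb^{12} \, (A_3 + A_2 B_1 + A_1 B_2).
\end{equation*}
Expanding, one finds that $6(3u+2)^2 (A_3 + A_2 B_1 + A_1 B_2) = W$,
which is the announced formula. At $u = -17/25$, the values of $W$, $W'$
and $W''$ are approximately $-2.10$, $-512.1$ and $-509824$.

\end{document}
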